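\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}

\title{A short proof of the sharp Kolmogorov--Rogozin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real random variable $X$ put
$$\QQ_h(X)=\sup_{x\in\R}\pr(X\in(x,x+h]).$$
Answering a question of Leader and Radcliffe, Ju\v skevi\v cius found the largest value of $\QQ_{2\ell}(X_1+\cdots+X_n)$, for integer $\ell\ge1$, over independent summands with $\QQ_2(X_i)\le\alpha_i$. We give a self-contained proof of his theorem in about a page. It consists of rounding the distribution functions at random and applying a two-term recursion. It uses no approximation argument and no Sperner or LYM type theorem.
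\end{abstract}

\maketitle

\section{Introduction}

The largest mass that a real random variable $X$ gives to a half-open interval of length $h$,
$$\QQ_h(X)=\sup_{x\in\R}\pr(X\in(x,x+h]),$$
is called its concentration function. Estimates of this quantity for a sum $S_n=X_1+\cdots+X_n$ of independent random variables began with Doeblin and L\'evy \cite{DL}. The classical one comes from the work of Kolmogorov \cite{Kol} and Rogozin \cite{Rog}.

\begin{theorem}[Kolmogorov--Rogozin]
For some absolute constant $C$ and every $h>0$,
$$\QQ_h(S_n)\le C\Big(\sum_{i=1}^n(1-\QQ_h(X_i))\Big)^{-1/2}.$$
\end{theorem}

Kesten \cite{Kes} strengthened this for summands of small concentration, and Ju\v skevi\v cius \cite{J} determined the best possible bound. Our aim is a simpler proof of the latter result.

We need a little notation. Write $\LL(X)$ for the law of $X$ and $\delta_A$ for the counting measure of a finite set $A\subset\R$. Let
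$$P_k=\{-k+1,-k+3,\ldots,k-1\}\quad(k\ge1),\qquad P_0=\emptyset.$$
Given $\alpha\in(0,1]$, put $k=\lfloor1/\alpha\rfloor$ and let $T(\alpha)$ be a random variable with
\begin{equation}\label{T}
\LL(T(\alpha))=\big((k+1)\alpha-1\big)\,\delta_{P_k}+(1-k\alpha)\,\delta_{P_{k+1}}.
\end{equation}
This is the distribution used in \cite{J}: it mixes the uniform laws on $P_k$ and $P_{k+1}$ with weights $\tau=k(k+1)\alpha-k$ and $1-\tau$. The two coefficients in \eqref{T} add up to $\alpha$, and an interval $(x,x+2]$ meets each progression at most once, so $\QQ_2(T(\alpha))\le\alpha$.

\begin{theorem}[Ju\v skevi\v cius]\label{main}
Suppose that $X_1,\ldots,X_n$ are independent and $\QQ_2(X_i)\le\alpha_i\le1$. Let $T_1,\ldots,T_n$ be independent, with $T_i$ distributed as $T(\alpha_i)$. Then for every integer $\ell\ge1$,
$$\QQ_{2\ell}(X_1+\cdots+X_n)\le\pr\big(T_1+\cdots+T_n\in(-\ell,\ell]\big)=\QQ_{2\ell}(T_1+\cdots+T_n).$$
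\end{theorem}

The hypothesis forces $\alpha_i>0$, since a concentration function never vanishes. The choice $X_i=T_i$ attains the bound.

With $\alpha_i=1/2$ the theorem contains Erd\H os's Littlewood--Offord inequality \cite{Erd}. Leader and Radcliffe \cite{LR} treated $\ell=1$ and $\alpha_i=1/k$, and asked about other values. The general proof in \cite{J} first approximates the summands by finitely supported ones with rational probabilities, and then decomposes these into uniform laws. The uniform case is settled by a bound for $\ell$-Sperner families, which rests on the LYM inequality for multisets (quoted from \cite{And}) and on the unimodality of the level sizes in a product of chains. For $\ell=1$, Ju\v skevi\v cius and Kurauskas \cite[Theorem 2.2]{JK} gave another proof, which also covers random vectors close to a line. It uses discrete approximation, the strong perfect graph theorem, and chain decompositions in the manner of Jones \cite{Jon}.

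We keep the plan common to \cite{LR,J,JK}, which is to pass to finite sets of well-spaced points and then count. The simplification is that each of these two steps is reduced to one identity, proved here from scratch. The first is exact for every law and every real $\alpha\in(0,1]$, so nothing has to be approximated. The second is a recursion obeyed by both sides of the counting inequality. Hence the extremal count has to be evaluated only for $n=1$, and we need neither partially ordered sets nor unimodality. The argument also applies unchanged to more general target sets.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, let $D\subset\R$ be a Borel set that does not contain $\ell+1$ points at pairwise distances at least $2$; for example, a union of $\ell$ intervals of the form $(x,x+2]$. Then
$$\pr(X_1+\cdots+X_n\in D)\le\pr\big(T_1+\cdots+T_n\in(-\ell,\ell]\big).$$
\end{corollary}

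Section 2 describes the proof and the origins of its ingredients. The proof itself is in Sections 3--5. Section 6 derives the corollary and comments on a conjecture from \cite{J}.

\section{Outline of the proof}

Call a finite, possibly empty, set $A\subset\R$ \textbf{separated} if its points are at pairwise distances at least $2$. Equivalently, every interval $(x,x+2]$ contains at most one of them. Write $A^*=P_{|A|}$. There are three steps.

\begin{enumerate}
\item Rounding the distribution function of $X_i$ gives a random separated set $A_i$. The average of $\alpha_i\delta_{A_i}$ is the law of $X_i$, and the average of $\alpha_i\delta_{A_i^*}$ is the law of $T_i$.
\item Replacing each $A_i$ by $A_i^*$, and centring the target interval, does not decrease the number of ways to pick one point from each set with sum in the interval.
\item We take expectations.
\end{enumerate}

The rounding in the first step is Madow's systematic sampling \cite{Mad}. It is a continuous counterpart of \cite[Lemma 3.1]{J}, where points with equally spaced indices are taken from an ordered multiset. The inequality in the second step is known; see \cite[Lemma 4.3]{J}, and \cite{Lev,MWW} for sets of integers. The set $H$ in our proof of it corresponds to the first chain in the decomposition of de Bruijn, Tengbergen and Kruyswijk \cite{BTK}. Induction by deleting an extreme point from each of two sets is a classical device for rearrangement inequalities; compare \cite[Chapter X]{HLP}.

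\section{The rounding lemma}

\begin{lemma}\label{round}
If $\QQ_2(X)\le\alpha\le1$, then there is a random separated set $A$ such that
$$\LL(X)=\alpha\,\E\,\delta_A\qquad\text{and}\qquad\LL(T(\alpha))=\alpha\,\E\,\delta_{A^*}.$$
\end{lemma}

\begin{proof}
Let $F(x)=\pr(X\le x)$, let $U$ be uniform on $(0,1)$, and put
$$G(x)=\lfloor F(x)/\alpha+U\rfloor.$$
This function is integer-valued, bounded, non-decreasing and right-continuous, and it vanishes near $-\infty$. From $F(x+2)\le F(x)+\alpha$ we get $G(x+2)\le G(x)+1$. So its jumps have size $1$ and occur on a separated set $A$, and
$$G(x)=\delta_A((-\infty,x]).$$
In particular, $\delta_A$ depends measurably on $U$. Since $\E\lfloor y+U\rfloor=y$ for every real $y$, we have $\alpha\,\E\,G(x)=F(x)$. This is the first identity.

Letting $x\to\infty$ gives $|A|=\lfloor1/\alpha+U\rfloor$ almost surely. Thus, with $k=\lfloor1/\alpha\rfloor$, the set $A^*$ is $P_k$ with probability $k+1-1/\alpha$ and $P_{k+1}$ with probability $1/\alpha-k$. Multiplied by $\alpha$, these are the coefficients in \eqref{T}.
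\end{proof}

\section{The case of separated sets and a two-term recursion}

Fix $x\in\R$ and an integer $\ell\ge1$, and write $I=(x-\ell,x+\ell]$ and $I_0=(-\ell,\ell]$.

\begin{lemma}\label{count}
For all $n\ge1$ and all separated sets $A_1,\ldots,A_n$,
$$(\delta_{A_1}*\cdots*\delta_{A_n})(I)\le(\delta_{A_1^*}*\cdots*\delta_{A_n^*})(I_0).$$
\end{lemma}

\begin{proof}
We use induction on $|A_1|+\cdots+|A_n|$, for all $n$ at once. If some set is empty, both sides vanish.

If $n=1$ and $|A_1|=k$, the left side is at most $\min(k,\ell)$, and the right side equals $\min(k,\ell)$. Indeed, for $k\le\ell$ we have $P_k\subset I_0$, while for $k>\ell$ the set $P_k$ contains every second one of the $2\ell$ integers in $I_0$.

Now let $n\ge2$, with no set empty. Put $a=\min A_1$, $b=\max A_2$ and
$$H=(a+A_2)\cup(A_1+b),\qquad B_1=A_1\setminus\{a\},\qquad B_2=A_2\setminus\{b\}.$$
The point $a+b$ is both the largest point of $a+A_2$ and the smallest point of $A_1+b$. So $H$ is separated and has $|A_1|+|A_2|-1$ points. They are the sums of the pairs in $(A_1\times A_2)\setminus(B_1\times B_2)$, each obtained once. Hence
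\begin{equation}\label{rec}
\delta_{A_1}*\delta_{A_2}=\delta_H+\delta_{B_1}*\delta_{B_2}.
\end{equation}
For the progressions $A_1^*=P_k$ and $A_2^*=P_m$, the same construction gives the three sets
$$P_{k+m-1}=H^*,\qquad P_{k-1}+1=B_1^*+1,\qquad P_{m-1}-1=B_2^*-1.$$
The two shifts cancel in the convolution, so
\begin{equation}\label{recstar}
\delta_{A_1^*}*\delta_{A_2^*}=\delta_{H^*}+\delta_{B_1^*}*\delta_{B_2^*}.
\end{equation}
The induction hypothesis applies to the lists $(H,A_3,\ldots,A_n)$ and $(B_1,B_2,A_3,\ldots,A_n)$, whose total sizes are smaller by $1$ and by $2$. By \eqref{rec} and \eqref{recstar}, the sum of these two inequalities is the required one.
\end{proof}

\section{Combining the two lemmas}

\begin{proof}[Proof of Theorem \ref{main}]
Take independent random sets $A_1,\ldots,A_n$, where $A_i$ is given by Lemma \ref{round} for $X_i$ and $\alpha_i$. By Fubini's theorem, the mean of a convolution of independent random measures is the convolution of their means. Lemma \ref{count} therefore gives
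\begin{align*}
\pr(X_1+\cdots+X_n\in I)&=\alpha_1\cdots\alpha_n\,\E\,(\delta_{A_1}*\cdots*\delta_{A_n})(I)\\
&\le\alpha_1\cdots\alpha_n\,\E\,(\delta_{A_1^*}*\cdots*\delta_{A_n^*})(I_0)=\pr(T_1+\cdots+T_n\in I_0).
\end{align*}
Taking the supremum over $x$ proves the inequality in the theorem. Applying it to $X_i=T_i$ proves the equality.
\end{proof}

\section{Proof of the corollary and a counterexample}

\begin{proof}[Proof of Corollary \ref{cor}]
The form of $I$ mattered only in the case $n=1$ of Lemma \ref{count}, where we used that $I$ contains at most $\ell$ points of any separated set. The set $D$ has this property, so Sections 4 and 5 apply with $D$ in place of $I$.
\end{proof}

We close with an observation independent of the proof. Conjecture 6.1 of \cite{J} asserts that, for given $n$ and given total variance, $\QQ_2(T_1+\cdots+T_n)$ is largest when the $\alpha_i$ are all equal. This fails for $n=3$.

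Take $(\alpha_1,\alpha_2,\alpha_3)=(1,1/2,2/5)$. By \eqref{T}, the variables $T_1,T_2,T_3$ are uniform on $\{0\}$, $\{-1,1\}$ and $\{-2,-1,0,1,2\}$ respectively. Their sum has variance $0+1+2=3$ and lies in $(-1,1]$ with probability $2/5$. The equal parameters $\alpha_i=1/2$ give a sum of three independent random signs. Its variance is also $3$, but its concentration $\QQ_2$ is $3/8<2/5$.

\end{document}
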